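\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{Classification of the large-time patterns of multi-lump solutions of the Kadomtsev--Petviashvili-(I) equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all leading-order large-time patterns of the Grammian multi-lump solutions of the KP-(I) equation, for arbitrary orders and coefficients. A solution splits into lumps and bound states of lumps, whose distances from a uniformly moving centre grow like $|t|^q$. The exponents that occur are exactly $1/2$ and the rational numbers in $[0,1/2)$ with odd denominator. In particular the familiar range $1/3\le q\le 1/2$ is not universal: six lumps can separate like $|t|^{1/5}$. Below the scale $|t|^{1/2}$ the pattern is given by a chain of cyclically symmetric Adler--Moser polynomials, and every compatible chain occurs. A divisibility condition decides which lists of exponents and lump numbers are possible. The interaction rotates the pattern of exponent $q$ by $\pi q$, and for $q<1/2$ it changes neither the shape nor the phase of any constituent.
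\end{abstract}

\section{Introduction}

Lumps are the rational, spatially localized solitons of the KP-(I) equation \cite{mzbim}. Lumps with a common asymptotic velocity may form stationary bound states \cite{ps}, or they may drift apart like a fractional power $|t|^q$ of time \cite{gps,av}. Ablowitz, Chakravarty, Trubatch and Villarroel \cite{actv} found that generically $1/3\le q\le 1/2$. Chang \cite{chang} gave a dominant-balance argument for this range. For determinants of size one, and some of size two, he located the peaks at the zeros of Hermite-type polynomials and their Wronskians, and showed that the interaction rotates the pattern by $\pi/2$.

Chakravarty and Zowada \cite{cz1,cz2} later connected these solutions with heat polynomials, partitions and Grassmannians. The most general asymptotic results are those of Yang and Yang. For a special choice of the coefficients they found an outer pattern of size $|t|^{1/2}$, given by a Wronskian of Hermite polynomials, around an inner Yablonskii--Vorob'ev triangle of size $|t|^{1/3}$ \cite{yy1}. Under a generic non-vanishing condition on the coefficients, the inner pattern consists instead of concentric polygons of sizes $|t|^{k/(2k+1)}$ \cite{yy2}. Further special families appear in \cite{yy4,qw}. These works do not say which exponents and patterns are possible when the coefficients are arbitrary. We answer this question by necessary and sufficient conditions.

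We write the KP-(I) equation as
\begin{equation}\label{kp}
(u_t+6uu_x+u_{xxx})_x-3u_{yy}=0 .
\end{equation}
Put $\xi(k)=kx+ik^2y-4k^3t$. Take numbers $p_j$ with $\re p_j>0$ and polynomials $f_j$ such that the functions
\[
\psi_j=f_j(\pa_k)\,e^{\xi(k)}\big|_{k=p_j},\qquad j=1,\dots,m,
\]
are linearly independent. Then
\begin{equation}\label{gram}
u=2\pa_x^2\ln\det\Big(\int_{-\infty}^x\psi_l\,\overline{\psi_j}\,dx'\Big)_{1\le l,j\le m}
\end{equation}
is a real nonsingular rational solution of (\ref{kp}) \cite{actv}. This is the family of \cite{chang}, where $f_j(\pa_k)$ is written as a polynomial in $k\pa_k$.

Section 2 expresses (\ref{gram}) through one smooth function on a compact Grassmannian and derives estimates that are uniform in the coefficients. Section 3 states and proves the classification (Theorems 1--3) for equal $p_j$, and then reduces the general case to this one. Section 4 compares the results with earlier work.

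\section{Grammian Determinant Solutions}

Until Section \ref{sec:distinct} all $p_j$ are equal. By the Galilean and scaling symmetries of (\ref{kp}) we take $p_j=1$; see (\ref{genp}) below. We use the moving coordinate
\[
Z=x-12t+2iy .
\]
Let $\cP$ be the space of polynomials in $s$ of degree at most $n=\max\deg f_j$, and let $G$ be the Grassmannian of its $m$-dimensional subspaces. On $\cP$ define
\[
D=\frac{d}{ds},\qquad A=-12D^2-4D^3,\qquad E(Z)=\exp\Big(ZD+\frac i2(\im Z)D^2\Big).
\]
These operators commute, and $E(Z+Z')=E(Z)E(Z')$. We have
\[
\xi(1+z)-\xi(1)=Zz+iyz^2-t(12z^2+4z^3).
\]
Since $g(z)e^{zs}=g(D)e^{zs}$ for a power series $g$, and $f(\pa_z)e^{zs}|_{z=0}=f(s)$, it follows that
\begin{equation}\label{shift}
\psi_j(x+s,y,t)=e^{\xi(1)+s}\,\big(E(Z)e^{tA}f_j\big)(s).
\end{equation}

Give $\cP$ the inner product $\int_{-\infty}^0f\bar g\,e^{2s}ds$. For $X\in G$ with basis $g_1,\dots,g_m$ put
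\[
\cU(X)=2\,\pa_x^2\ln\big\|e^{xD}g_1\wedge\dots\wedge e^{xD}g_m\big\|^2\Big|_{x=0},\qquad u_X(Z)=\cU(E(Z)X).
\]
The function $\cU$ does not depend on the basis and is smooth on the compact manifold $G$. By (\ref{shift}), the solution (\ref{gram}) is
\begin{equation}\label{orbit}
u=u_{V(t)}(Z),\qquad V(t)=e^{tA}V,\qquad V=\operatorname{span}(f_1,\dots,f_m).
\end{equation}
This is a finite-dimensional form of the Grassmannian description of the KP flows \cite{sw,cz2}.

The degrees of the nonzero elements of $X\in G$ form an $m$-element set $\Lambda=\{n_1<\dots<n_m\}$, the \emph{degree set} of $X$. The Wronskian of a basis of $X$ has degree
\[
\rho(\Lambda)=n_1+\dots+n_m-m(m-1)/2 .
\]
We call its zeros, counted with multiplicity, the \emph{roots of $X$}, and their number the \emph{charge} of $X$. The only space without roots is $O_0=\operatorname{span}(1,\dots,s^{m-1})$, whose degree set we denote by $\Lambda_0$.

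Let $\pi_\Lambda$ be the Pl\"ucker coordinates on $G$ with respect to the monomials. The Wronskian is linear in them and is never the zero polynomial. Its value at $s=0$ is a nonzero multiple of $\pi_{\Lambda_0}$. Hurwitz's theorem therefore gives:
\begin{quote}
(C) If $X_k\to X$ in $G$, then roots of $X_k$ converge, with multiplicity, to the roots of $X$, and the remaining roots of $X_k$ tend to infinity.
\end{quote}
We also use the dilations $(S_rf)(s)=f(rs)$. They divide the roots by $r$, multiply $\pi_\Lambda$ by $r^{\rho(\Lambda)}$ up to a common factor, and satisfy
\[
S_rDS_r^{-1}=D/r,\qquad S_r\,s\,S_r^{-1}=rs .
\]
If an operator $M$ on $\cP$ lowers degrees, then $S_rMS_r^{-1}\to0$ as $r\to\infty$.

The constants in the next two lemmas depend only on $m$ and $n$.

\begin{lemma}\label{decay}
If $r\ge1$ and $X$ has no root in $|s|<r$, then $\operatorname{dist}(X,O_0)\le C/r$ and $|\cU(X)|\le C/r^2$.
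\end{lemma}

\begin{proof}
By (C), the spaces with no root in $|s|<1$ form a compact set. On it $\pi_{\Lambda_0}\neq0$, so the ratios $\pi_\Lambda/\pi_{\Lambda_0}$ are bounded. Apply this to $S_rX$. If the Pl\"ucker vector $\omega$ of $X$ is normalized by $\pi_{\Lambda_0}=1$, we get $|\pi_\Lambda|\le Cr^{-\rho(\Lambda)}$, which is the first claim.

The operator $e^{xD}$ sends $\omega$ to $\omega+x\omega_1+x^2\omega_2+\cdots$, where $\omega_k$ is linear in the $\pi_\Lambda$ with $\rho(\Lambda)\ge k$. Hence $\|\omega_k\|\le Cr^{-k}$, while $\|\omega\|$ lies between two positive constants. The second claim follows from the definition of $\cU$.
\end{proof}

The operator $E(Z)$ is not holomorphic in $Z$, so the roots of $X$ do not locate the lumps to bounded accuracy. The next lemma supplies points that do.

\begin{lemma}\label{centres}
There is a constant $C_0$ with the following property. For every $X\in G$ of charge $\rho$ there are points $Z_1,\dots,Z_\rho\in\C$ such that, for every $Z\in\C$, the roots $\zeta_j$ of $E(Z)X$ can be numbered so that
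\begin{equation}\label{cen}
|\zeta_j-(Z_j-Z)|\le C_0|Z_j-Z|^{1/2},\qquad j=1,\dots,\rho .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for real $y$, each root of $e^{iyD^2}X$ is within $C|y|^{1/2}$ of a root of $X$. By a dilation we may take $y=\pm1$, and by a translation we may put the root at $0$. If the claim fails, there are spaces $X_k$ with no root in $|s|<k$ such that $0$ is a root of $e^{\pm iD^2}X_k$. By Lemma \ref{decay}, $e^{\pm iD^2}X_k\to e^{\pm iD^2}O_0=O_0$. This contradicts (C).

The Wronskian of $e^{iyD^2}X$ has degree $\rho$ for all $y$, so its roots can be written as continuous functions $w_1(y),\dots,w_\rho(y)$ on $\R$ \cite[Theorem II.5.2]{kato}. Apply the claim to $e^{iy_0D^2}X$. As $y$ runs from $y_0$ to $y_1$, the point $w_j(y)$ stays in one connected component of a union of $\rho$ discs of radius $C|y_1-y_0|^{1/2}$. Thus
\begin{equation}\label{hol}
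|w_j(y_1)-w_j(y_0)|\le 2\rho C|y_1-y_0|^{1/2}.
\end{equation}
In particular $\im w_j(y)-2y$ changes sign on $\R$, so it has a zero $y_j^*$. Put $Z_j=w_j(y_j^*)$. For $y=\frac12\im Z$, the roots of $E(Z)X$ are $w_j(y)-Z$, and $|y-y_j^*|\le\frac12|Z-Z_j|$. Now (\ref{hol}) gives (\ref{cen}).
\end{proof}

We call any such points $Z_j$ \emph{centres} of $X$. The two lemmas give
\begin{equation}\label{tail}
|u_X(Z)|\le C\big(1+\min_j|Z-Z_j|\big)^{-2}.
\end{equation}

Next we describe the spaces that will appear as limits. Write $\Delta(d)=d(d+1)/2$. An $m$-element set of nonnegative integers that contains $k-2$ whenever it contains $k\ge2$ is one of the sets
\[
\Lambda_d=\{0,1,\dots,m-d-1\}\cup\{m-d+1,m-d+3,\dots,m+d-1\},\qquad 0\le d\le m .
\]
We have $\rho(\Lambda_d)=\Delta(d)$. Let $O_d$ be the span of the monomials with degrees in $\Lambda_d$. For an odd polynomial
\[
\kappa(z)=\kappa_1z+\kappa_3z^3+\dots+\kappa_{2d-1}z^{2d-1},
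\]
the \emph{Adler--Moser polynomial} $\Theta_d(s;\kappa)$ \cite{am} is the monic multiple of
\[
\Wr\big(e^{\kappa(D)}s,\ e^{\kappa(D)}s^3,\ \dots,\ e^{\kappa(D)}s^{2d-1}\big).
\]
It has degree $\Delta(d)$, and $\Theta_d(s;0)=s^{\Delta(d)}$. We call $\kappa$ \emph{$b$-symmetric} if $\kappa_j=0$ unless $b\mid j$. In that case the roots of $\Theta_d$ are invariant under rotation by $2\pi/b$.

The following description of the rational KdV solutions is classical \cite{am,sw}. We shall use its proof again.

\begin{lemma}\label{inv}
The $D^2$-invariant elements of $G$ are the spaces $e^{\kappa(D)}O_d\subset\cP$, and $d$ and $\kappa$ are unique. The monic Wronskian of such a space is $\Theta_d(s;\kappa)$.
\end{lemma}

\begin{proof}
A $D^2$-invariant space $X$ has degree set $\Lambda_d$ for some $d$, so it contains the kernel of $D^{m-d}$. Passing to $D^{m-d}X$ therefore loses no information and changes the Wronskian only by a constant factor. So we may assume $m=d\ge1$.

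The map $F\mapsto F(D)s^{2d-1}$ identifies the ring $\C[z]/(z^{2d})$ with the polynomials of degree less than $2d$. The space $X$ is generated under $D^2$ by a monic element of degree $2d-1$. Hence it corresponds to the set of products $gP$ with $P$ even, for some $g$ with $g(0)=1$. Two such $g$ give the same space exactly when their ratio is even. Removing the even part of $\ln g$ leaves a unique representative $g=e^{\kappa}$.
\end{proof}

If $AX\subset X$, then $u_X(Z)$ is a travelling wave of (\ref{kp}), and $X$ has degree set $\Lambda_d$ for some $d$. We call $u_X$ a \emph{bound state of order $d$}. Its charge is $\Delta(d)$. For $d\ge1$ it is not zero, since the Gram determinant is a nonconstant polynomial in $x$. The monic orthogonal polynomials of our inner product are Laguerre polynomials, with squared norms $k!^2/2^{2k+1}$. Expanding in them shows that the bound states of order one are the fundamental lumps $2\pa_x^2\ln(|Z-c|^2+\frac14)$.

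To list all bound states, put $R=D(1+D/3)^{1/2}$, so that $A=-12R^2$. Define $T$ on $\cP$ by $TD^ks^n=R^ks^n$ for $0\le k\le n$. Then $T-I$ lowers degrees and $TD=RT$. Hence
\begin{equation}\label{T}
e^{tA}=Te^{-12tD^2}T^{-1},\qquad S_rTS_r^{-1}\to I\quad(r\to\infty).
\end{equation}
By Lemma \ref{inv}, the $A$-invariant spaces with degree set $\Lambda_d$ are
\begin{equation}\label{bs}
Te^{\kappa(D)}O_d=e^{\kappa(R)}\,TO_d .
\end{equation}

\section{Asymptotic Analysis}

Let $V$ in (\ref{orbit}) have degree set $\Lambda=\{n_1<\dots<n_m\}$ and charge $\rho$. If $\Lambda$ has $m_1$ odd and $m_0$ even elements, put
\[
d=\begin{cases}m_1-m_0,& m_1\ge m_0,\\ m_0-m_1-1,& m_1<m_0.\end{cases}
\]
Let $He_k(s)=e^{-D^2/2}s^k$ be the Hermite polynomials and $H_\Lambda=\Wr(He_{n_1},\dots,He_{n_m})$. This polynomial has degree $\rho$. By \cite{bds}, it is $s^{\Delta(d)}$ times an even polynomial with nonzero constant term.

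A \emph{trajectory} is a finite sum $\gamma(t)$ of terms $c|t|^q$, with $c\in\C$ and $q$ rational, $0<q\le1/2$. Its \emph{exponent} is the largest $q$ that appears, and the zero trajectory has exponent $0$. A trajectory is \emph{outer} if its exponent is $1/2$, and \emph{inner} otherwise.

\begin{theorem}\label{t1}
For each of the limits $t\to\pm\infty$ there are distinct trajectories $\gamma_\alpha$, bound states $U_\alpha$ of charges $\rho_\alpha\ge1$ with $\sum\rho_\alpha=\rho$, and $\eta>0$ such that
\begin{equation}\label{res}
u=\sum_\alpha U_\alpha\big(Z-\gamma_\alpha(t)\big)+O(|t|^{-\eta})\qquad\text{in }L^2(\R^2)\cap L^\infty(\R^2).
\end{equation}
They have the following properties.
\begin{itemize}
\item[(a)] The limits of $\gamma_\alpha(t)/\sqrt{24t}$, each repeated $\rho_\alpha$ times, are the roots of $H_\Lambda$. Thus the inner trajectories carry total charge $\Delta(d)$.
\item[(b)] For each $\alpha$ and each $q\in(0,1/2)$, the finite limits of $|t|^{-q}(\gamma_\beta-\gamma_\alpha)$, each repeated $\rho_\beta$ times, are the roots of an Adler--Moser polynomial.
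\item[(c)] Each inner trajectory is a polynomial in the real root $t^{1/B}$ for some odd $B$. When they are written in this way, the inner pairs $(\gamma_\alpha,U_\alpha)$ are the same for $t\to-\infty$ and $t\to+\infty$.
\end{itemize}
\end{theorem}

Distinct trajectories diverge from one another, so $u$ determines the pairs $(\gamma_\alpha,U_\alpha)$. Trajectories have no constant term, so the phase of each constituent is part of $U_\alpha$. Statement (c) therefore excludes phase shifts as well as changes of shape.

For $0<q<1/2$, define the \emph{pattern polynomial}
\[
P_q(s)=\prod_\alpha\Big(s-\lim_{t\to+\infty}t^{-q}\gamma_\alpha(t)\Big)^{\rho_\alpha},
\]
where the product runs over the trajectories of exponent at most $q$. The outer pattern depends only on $\Lambda$, by (a). Our main result lists all inner patterns. We write $\ord$ for the order of vanishing at the origin.

\begin{theorem}\label{t2}
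Let $q_1>\dots>q_h$, $h\ge0$, be the positive exponents of the inner trajectories, and let $b_i$ be the denominator of $q_i$ in lowest terms. There are integers $d=d_0>d_1>\dots>d_h\ge0$ and $b_i$-symmetric parameters $\kappa^{(i)}$ such that
\begin{equation}\label{chain}
\ord\Theta_{d_{i-1}}(\,\cdot\,;\kappa^{(i)})=\Delta(d_i)
\end{equation}
and $P_{q_i}=\Theta_{d_{i-1}}(\,\cdot\,;\kappa^{(i)})$ for $i=1,\dots,h$. The zero trajectory carries a bound state of order $d_h$, and is absent if $d_h=0$.

Conversely, fix any $\Lambda$. Choose rational numbers $1/2>q_1>\dots>q_h>0$, integers $d=d_0>\dots>d_h\ge0$, $b_i$-symmetric parameters satisfying (\ref{chain}), and a bound state of order $d_h$. Then some $V$ with degree set $\Lambda$ has exactly these data.
\end{theorem}

Condition (\ref{chain}) can be reduced to arithmetic.

\begin{theorem}\label{t3}
Fix $\Lambda$, real numbers $1/2>q_1>\dots>q_h>0$ and positive integers $N_1,\dots,N_h$. The following are equivalent.
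\begin{itemize}
\item[(A)] For some $V$ with degree set $\Lambda$, the positive inner exponents are exactly the $q_i$, and the trajectories of exponent $q_i$ carry total charge $N_i$.
\item[(B)] There are integers $d=d_0>\dots>d_h\ge0$ with $N_i=\Delta(d_{i-1})-\Delta(d_i)$ such that, for each $i$,
\begin{itemize}
\item[(i)] $q_i$ is rational with odd denominator $b_i$;
\item[(ii)] $b_i$ divides $d_{i-1}-d_i$ or $d_{i-1}+d_i+1$;
\item[(iii)] $d_{i-1}-d_i$ is even or is at least $b_i$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{corollary}
For a given $\Lambda$, the exponents in $(0,1/2)$ that occur form the set
\[
Q_d=\{a/b:\ a,b\in\mathbb Z,\ \ b\text{ odd},\ \ b\le 2d-1,\ \ 0<a<b/2\}.
\]
Over all $\Lambda$, the exponents are exactly $1/2$ and the rationals in $[0,1/2)$ with odd denominator. For each solution and each $q>0$, the leading coefficients of the trajectories of exponent $q$ at $t\to+\infty$ are those at $t\to-\infty$ rotated by $\pi q$ in the $Z$-plane, counted with charge.
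\end{corollary}

\subsection{$q=1/2$ and the splitting of the solution}

Consider the set of $(t,Z_1,\dots,Z_\rho)\in\R\times\C^\rho$ for which the $Z_j$ are centres of $V(t)$. It is defined by polynomial equations and inequalities with quantifiers over the reals, so it is semialgebraic by the Tarski--Seidenberg theorem. By Lemma \ref{centres}, every fibre over $t$ is nonempty. Such a set has a semialgebraic section, and a semialgebraic function of $t$ is given near $+\infty$, and near $-\infty$, by a convergent Puiseux series \cite{bcr,vdd}.

Fix a section $Z_j(t)$ and a sign of $t$. In each series keep only the terms with a positive power of $|t|$. Let $\gamma_\alpha$ be the distinct sums obtained, and let $\rho_\alpha$ be the number of $j$ with $Z_j=\gamma_\alpha+O(1)$.

Let $\gamma$ be a polynomial in $|t|^{1/B}$ for a positive integer $B$, and let $q\ge0$. Each nonzero Pl\"ucker coordinate $\pi_{\Lambda'}$ of $S_{|t|^q}E(\gamma(t))V(t)$ is asymptotic to a multiple of a power of $|t|$, with exponent in
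\begin{equation}\label{powers}
q\rho(\Lambda')+B^{-1}\mathbb Z .
\end{equation}
Therefore the limit
\[
X(\gamma,q)=\lim S_{|t|^q}E(\gamma(t))V(t)
\]
exists in $G$. Its nonzero coordinates are those for which the exponent is largest. From (C) and (\ref{cen}) we obtain:
\begin{quote}
(R) If $q>0$, the roots of $X(\gamma,q)$ are the finite limits of $|t|^{-q}(\gamma_\alpha-\gamma)$, each repeated $\rho_\alpha$ times. The charge of $X(\gamma,0)$ is the number of $j$ for which $Z_j-\gamma$ is bounded.
\end{quote}

Take $\gamma=0$ and $r=|t|^{1/2}$. As $t\to\pm\infty$,
\[
S_rV(t)=\exp\big(\mp12D^2-4tr^{-3}D^3\big)S_rV\ \longrightarrow\ e^{\mp12D^2}\operatorname{span}(s^{n_1},\dots,s^{n_m}).
\]
The limit has $\rho$ roots, namely those of $H_\Lambda$ multiplied by $\sqrt{\pm24}$. By (R), every $\gamma_\alpha$ is $O(|t|^{1/2})$, so it is a trajectory, and (a) holds.

Put $V_\alpha(t)=E(\gamma_\alpha(t))V(t)$ and $V_\alpha=X(\gamma_\alpha,0)$. For fixed real $\sigma$,
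\[
V_\alpha(t+\sigma)=E\big(\gamma_\alpha(t+\sigma)-\gamma_\alpha(t)\big)\,e^{\sigma A}V_\alpha(t).
\]
The argument of $E$ tends to zero, so $V_\alpha=e^{\sigma A}V_\alpha$ for all $\sigma$. Thus $U_\alpha=u_{V_\alpha}$ is a bound state, and by (R) its charge is $\rho_\alpha$.

It remains to estimate the error in (\ref{res}). Let $B$ be a common denominator of all powers in the $\gamma_\alpha$, and put $\delta=1/B$. Distinct trajectories are at least $c|t|^\delta$ apart. The Pl\"ucker vector of $V_\alpha(t)$ is a polynomial in $|t|^\delta$, so $\operatorname{dist}(V_\alpha(t),V_\alpha)=O(|t|^{-\delta})$. Since $E(w)$ and its inverse are polynomial in $w$ and $\bar w$, the map $E(w):G\to G$ has Lipschitz constant at most $C(1+|w|)^K$ for some $K\ge0$. Put $\eta=\delta/(K+2)$.

In the disc $Z=\gamma_\alpha(t)+w$, $|w|\le|t|^\eta$, we have
\[
u-U_\alpha(w)=\cU(E(w)V_\alpha(t))-\cU(E(w)V_\alpha)=O(|t|^{K\eta-\delta})=O(|t|^{-2\eta}).
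\]
By (\ref{tail}), the other terms of the sum in (\ref{res}) are $O(|t|^{-2\delta})$ there. Outside all these discs, (\ref{tail}) bounds both $u$ and the sum by $C\sum_\alpha|Z-\gamma_\alpha|^{-2}$. The error is therefore $O(|t|^{-2\eta})$ in $L^\infty$ and $O(|t|^{-\eta})$ in $L^2$. This proves (\ref{res}).

\subsection{$0<q<1/2$: necessary conditions}\label{sec:nec}

A pattern of size $r$ has a natural time scale $r^2$. If $r^2\ll|t|$, the rescaled pattern must be stationary on that time scale. This is the content of the next lemma.

\begin{lemma}\label{scale}
Let $\gamma$ be a trajectory that is a polynomial in $|t|^{1/B}$, and let $0<q<1/2$. Then $X(\gamma,q)=e^{\kappa(D)}O_{d'}$ for some $d'$ and $\kappa$, and $\kappa_j=0$ unless $Bqj\in\mathbb Z$.
\end{lemma}

\begin{proof}
Write $r=r(t)=|t|^q$, $X(t)=S_rE(\gamma(t))V(t)$ and $X=X(\gamma,q)$. Fix $\sigma\in\R$ and put $t'=t+\sigma r^2$. Since $q<1/2$, we have $r(t')/r\to1$ and
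\[
w:=\gamma(t')-\gamma(t)=O(r^2|t|^{-1/2})=o(r).
\]
Moreover
\[
X(t')=S_{r(t')/r}\,\exp\Big(\frac wrD+\frac{i\im w}{2r^2}D^2-12\sigma D^2-\frac{4\sigma}rD^3\Big)X(t).
\]
In the limit, $X=e^{-12\sigma D^2}X$ for all $\sigma$. By Lemma \ref{inv}, $X=e^{\kappa(D)}O_{d'}$.

If $\pi_{\Lambda'}$ and $\pi_{\Lambda''}$ are both nonzero on $X$, then $Bq(\rho(\Lambda')-\rho(\Lambda''))$ is an integer by (\ref{powers}). Hence $S_\lambda X=X$ for $\lambda=e^{2\pi iBq}$. But $S_\lambda X=e^{\kappa(D/\lambda)}O_{d'}$, so the uniqueness of $\kappa$ gives $\kappa_j\lambda^{-j}=\kappa_j$.
\end{proof}

Part (b) of Theorem \ref{t1} follows from this lemma and (R), with $\gamma=\gamma_\alpha$.

To prove (c), let $\gamma_\alpha$ be an inner trajectory for $t\to+\infty$. Suppose it contains a term $ct^q$, $c\ne0$, where $q$ has even denominator. Take the largest such $q$, and let $\gamma$ be the sum of the higher terms of $\gamma_\alpha$. Then $\gamma$ is a polynomial in $t^{1/B}$ with $B$ odd. By (R), the space $X(\gamma,q)$ has the nonzero root $c$, so $\kappa_j\neq0$ for some odd $j$. Lemma \ref{scale} gives $Bqj\in\mathbb Z$, which is impossible.

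So $\gamma_\alpha$ is a polynomial in $\theta=t^{1/B}$ for some odd $B$. Extend it to $t<0$ by taking $\theta$ real. The Pl\"ucker vector of $E(\gamma_\alpha(t))V(t)$ is then a single polynomial in the real variable $\theta$. Its projective limits as $\theta\to+\infty$ and $\theta\to-\infty$ are both given by its leading coefficient, so both equal $V_\alpha$. By (R), the extension of $\gamma_\alpha$ is one of the trajectories for $t\to-\infty$, and it carries the same bound state $U_\alpha$. By (a), these pairs exhaust the inner charge $\Delta(d)$ at $-\infty$. This completes the proof of Theorem \ref{t1}.

For Theorem \ref{t2} we need the multiplicity of the origin as a root of $\Theta_d$. In the next lemma $d$ is any positive integer.

\begin{lemma}\label{pade}
We have $\ord\Theta_d(\,\cdot\,;\kappa)=\Delta(d-\mu)$, where $\mu\in\{0,\dots,d\}$ is the least degree of a nonzero polynomial $F$ with
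\begin{equation}\label{cong}
F(z)\equiv e^{2\kappa(z)}F(-z)\pmod{z^{2d}}.
\end{equation}
In particular, $\mu=0$ if and only if $\kappa=0$.
\end{lemma}

\begin{proof}
Take $m=d$ and $X=e^{\kappa(D)}O_d$. The orders of vanishing at $0$ of the nonzero elements of $X$ form a $d$-element set. Since $D^2X\subset X$, this set is $\Lambda_{d'}$ for some $0\le d'\le d$. Its largest element is $d+d'-1$, and the Wronskian vanishes to order $\rho(\Lambda_{d'})=\Delta(d')$.

By the proof of Lemma \ref{inv}, the elements of $X$ are the polynomials $F(D)s^{2d-1}$, $\deg F<2d$, for which $e^{-\kappa}F$ is even modulo $z^{2d}$. This condition is (\ref{cong}). Such an element vanishes to order $2d-1-\deg F$. Hence $2d-1-\mu=d+d'-1$.
\end{proof}

From now on $t\to+\infty$, and we write
\[
X_q(V)=\lim_{t\to+\infty}S_{t^q}e^{tA}V .
\]
By (R), the monic Wronskian of $X_q(V)$ is $P_q$. By Lemma \ref{scale} with $\gamma=0$ and $B=1$, the polynomial $P_{q_i}$ is an Adler--Moser polynomial with a $b_i$-symmetric parameter $\kappa^{(i)}$. It has a nonzero root, so $\kappa^{(i)}\neq0$.

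By Theorem \ref{t1}(a) and the definition of $P_q$,
\[
\deg P_{q_1}=\Delta(d),\qquad \deg P_{q_{i+1}}=\ord P_{q_i}.
\]
The charge on the zero trajectory is $\ord P_{q_h}$, or $\Delta(d)$ if $h=0$. Lemma \ref{pade} now gives the integers $d_i$, which proves the first half of Theorem \ref{t2}.

A nonzero $b_i$-symmetric parameter exists only if $b_i$ divides an odd number $j\le 2d_{i-1}-1$. Hence every positive inner exponent lies in the finite set $Q_d$.

\subsection{$0<q<1/2$: construction of all patterns}

We modify $V$ by operators built from $s^aD^c$. These are the additional symmetries of Orlov and Schulman \cite{os}. A suitable choice changes the pattern at one scale and leaves all larger scales untouched.

\begin{lemma}\label{move}
Let $q\in(0,1/2)$ have odd denominator $b$, and let $\kappa$ be a $b$-symmetric odd polynomial. There is a degree-preserving operator $\Phi$ on $\cP$ such that, for every $V\in G$,
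\[
X_q(\Phi V)=e^{\kappa(D)}X_q(V),\qquad X_{q'}(\Phi V)=X_{q'}(V)\quad(q<q'<1/2).
\]
\end{lemma}

\begin{proof}
If $\kappa_j\ne0$, then $qj$ is an integer and $qj<j-qj$. So
\[
M=\sum_j\kappa_j\Big(-\frac s{24}\Big)^{qj}D^{\,j-qj}
\]
is defined on $\cP$ and lowers degrees. Put $\Phi=Te^MT^{-1}$. On polynomials we have $e^{-12tD^2}s\,e^{12tD^2}=s-24tD$, and therefore
\[
S_re^{-12tD^2}Me^{12tD^2}S_r^{-1}=\sum_j\kappa_j\Big(\frac{t^q}r\Big)^j\Big(D-\frac{r^2}{24t}\,s\Big)^{qj}D^{\,j-qj}.
\]
As $t\to+\infty$, this tends to $\kappa(D)$ if $r=t^q$, and to $0$ if $r=t^{q'}$ with $q<q'<1/2$. By (\ref{T}), the operator $S_re^{tA}\Phi e^{-tA}S_r^{-1}$ tends to $e^{\kappa(D)}$ in the first case and to $I$ in the second. Apply it to $S_re^{tA}V$.
\end{proof}

Now take data as in the second half of Theorem \ref{t2}. Since $d_i<d_{i-1}$, each $\kappa^{(i)}$ is nonzero, so $q_i\in Q_d$. For each $q\in Q_d$ define a target space $Y_q$. If $q=q_i$, put $Y_q=e^{\kappa^{(i)}(D)}O_{d_{i-1}}$. Otherwise put $Y_q=O_{d_i}$, where $i$ is the number of the $q_k$ that exceed $q$.

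List $Q_d$ in decreasing order. The first target has charge $\Delta(d)$. By (\ref{chain}), the charge of each later target is the multiplicity of the root $0$ in the preceding one. For any $V$ with degree set $\Lambda$ the spaces $X_q(V)$, $q\in Q_d$, obey the same two rules, because all positive inner exponents lie in $Q_d$.

Start from any $V$ with degree set $\Lambda$, and go down the list. Suppose that $X_{q'}(V)=Y_{q'}$ for all $q'>q$ in $Q_d$. Then $X_q(V)$ and $Y_q$ have the same charge. By Lemma \ref{scale},
\[
X_q(V)=e^{\kappa(D)}O_{d'},\qquad Y_q=e^{\tilde\kappa(D)}O_{d'},
\]
where $\kappa$ and $\tilde\kappa$ are both $b$-symmetric for the denominator $b$ of $q$. Apply Lemma \ref{move} to $\tilde\kappa-\kappa$ and replace $V$ by $\Phi V$. The degree set is unchanged, and now $X_{q'}(V)=Y_{q'}$ for all $q'\ge q$ in $Q_d$. After finitely many steps, $V$ has the prescribed exponents and pattern polynomials.

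At this stage $\lim e^{tA}V$ is an $A$-invariant space of charge $\Delta(d_h)$. An operator $e^{\kappa(R)}$ commutes with $e^{tA}$ and satisfies $S_re^{\kappa(R)}S_r^{-1}\to I$. Replacing $V$ by $e^{\kappa(R)}V$ therefore applies $e^{\kappa(R)}$ to this limit and changes no $X_q(V)$ with $q>0$. By (\ref{bs}), every bound state of order $d_h$ is reached in this way. Theorem \ref{t2} is proved.

\subsection{The number of lumps with a given exponent}

Theorem \ref{t3} follows from Theorem \ref{t2}, the inclusion $q_i\in Q_d$, and the next lemma.

\begin{lemma}\label{arith}
Let $b$ be odd, $0\le d'<d$ and $\mu=d-d'$. There is a $b$-symmetric $\kappa$ with $\ord\Theta_d(\,\cdot\,;\kappa)=\Delta(d')$ if and only if both of the following hold: $b$ divides $\mu$ or $2d+1-\mu$; and $\mu$ is even or $\mu\ge b$.
\end{lemma}

\begin{proof}
Suppose such a $\kappa$ exists. By Lemma \ref{pade}, the least degree of a nonzero solution $F$ of (\ref{cong}) is $\mu$. The solutions form a vector space, so the solution of degree $\mu$ is unique up to a factor. Since $F(e^{2\pi i/b}z)$ is also a solution,
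\[
F(z)=z^kF_1(z^b),\qquad F_1(0)\ne0,\qquad \mu=k+b\deg F_1 .
\]
The lowest terms in (\ref{cong}) show that $k$ is even. So if $\mu$ is odd, then $\deg F_1\ge1$ and $\mu\ge b$. If $k=0$, then $b\mid\mu$. If $k>0$, consider the series
\[
e^{-\kappa(z)}F_1(z^b)-e^{\kappa(z)}F_1(-z^b),
\]
which contains only odd powers of $z^b$. By (\ref{cong}) it is divisible by $z^{2d-k}$. It is not divisible by $z^{2d-k+2}$, since otherwise $z^{-2}F$ would be a solution of lower degree. Its order is thus $2d+1-k$. Hence $b$ divides $2d+1-k$, and so it divides $2d+1-\mu$.

Conversely, assume the two conditions. If $b\mid\mu$, put $\nu=\mu/b$. Otherwise let $\nu\in\{0,1\}$ have the parity of $\mu$. In both cases $k=\mu-b\nu$ is even and nonnegative. Put $\ell=2d+1-k$ and $F_0=(1+z^b)^\nu$, and define
\[
\kappa(z)\equiv z^\ell+\frac12\ln\frac{F_0(z)}{F_0(-z)}\pmod{z^{2d}}.
\]
This $\kappa$ is odd. It is $b$-symmetric, because $\ell>2d$ in the first case and $b\mid\ell$ in the second. The congruence (\ref{cong}) becomes
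\begin{equation}\label{cong2}
F(z)F_0(-z)\equiv e^{2z^\ell}F(-z)F_0(z)\pmod{z^{2d}},
\end{equation}
and $z^kF_0$ is a solution of degree $\mu$.

Suppose $F\neq0$ is a solution of degree less than $\mu$. The polynomial $F(z)F_0(-z)-F(-z)F_0(z)$ is divisible by $z^{2d-k}$, and its degree is less than $2\mu-k\le2d-k$. So it vanishes. As $F_0(z)$ and $F_0(-z)$ are coprime, $F=F_0P$ with $P$ an even polynomial. Now (\ref{cong2}) gives $\ord P\ge2d-\ell=k-1$, and hence $\ord P\ge k$. Thus $\deg F\ge b\nu+k=\mu$, a contradiction. Lemma \ref{pade} completes the proof.
\end{proof}

\begin{proof}[Proof of the Corollary]
Section \ref{sec:nec} shows that the positive inner exponents lie in $Q_d$. If $q\in Q_d$ has denominator $b$, apply Theorem \ref{t2} with $h=1$ and $\kappa^{(1)}=z^b$. Here $d_1$ is given by Lemma \ref{pade} and is less than $d$. Every $d\ge1$ arises from $\Lambda=\{1,3,\dots,2d-1\}$. The exponent $0$ occurs for bound states, and $1/2$ occurs for $\Lambda=\{2\}$.

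For $q=1/2$, the rotation follows from Theorem \ref{t1}(a) and the symmetry $s\mapsto-s$ of the roots of $H_\Lambda$. For $q=a/b$ in lowest terms with $b$ odd, Theorem \ref{t1}(c) shows that the two patterns differ by the factor $(-1)^a$. They are invariant under rotation by $2\pi/b$, and
\[
\pi a-\frac{\pi a}{b}=\frac{2\pi}{b}\cdot\frac{a(b-1)}2
\]
is an integer multiple of this angle.
\end{proof}

\subsection{$\Lambda=\{1,3,5\}$ and $\Lambda=\{1,3,5,7\}$}

For $\Lambda=\{1,3,5\}$ we have $\rho=6$ and $d=3$. Theorem \ref{t3} leaves four possibilities: all the charge stays on the zero trajectory, or charge $6$ has exponent $1/3$, or charge $5$ has exponent $2/5$, or charge $5$ has exponent $1/5$. An example of the last kind is
\[
f_1=3s+2,\qquad f_2=s^3+s^2,\qquad f_3=s^5+s^2 .
\]
Here $Af_1=0$, $Af_2=-24f_1$ and $Af_3=-240f_2-24$. So $V(t)$ is spanned by $f_1$, $f_2$ and $f_3-24t$, and its Wronskian is
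\[
\Wr(f_1,f_2,f_3)-144\,t\,(3s+1),\qquad \Wr(f_1,f_2,f_3)=48s^6+\cdots .
\]
Thus $P_{1/5}=s^6-9s$. The solution splits into one fundamental lump at rest in the moving frame and five fundamental lumps at
\[
Z\sim e^{2\pi ik/5}(9t)^{1/5},\qquad k=0,\dots,4 .
\]
By the Corollary, no solution of smaller charge has an exponent in $(0,1/3)$.

For $\Lambda=\{1,3,5,7\}$ we have $\rho=10$ and $d=4$. Write $(q;N)$ for charge $N$ at exponent $q$. Apart from the case $h=0$, the possible lists are exactly
\[
(\tfrac15;10),\quad(\tfrac25;10),\quad(\tfrac13;9),\quad(\tfrac17;7),\quad(\tfrac27;7),\quad(\tfrac37;7),\quad(\tfrac37;7)(\tfrac13;3).
\]
In each case the remaining charge forms a bound state on the zero trajectory.

\subsection{Unequal $p_j$}\label{sec:distinct}

For a general $p$ with $\re p>0$, put $Z_p=x+2ipy-12p^2t$. In (\ref{shift}) the exponential factor becomes $e^{\xi(p)+ps}$, and $E(Z)e^{tA}$ becomes
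\begin{equation}\label{genp}
g_p=\exp\Big(Z_pD+\frac{i\im Z_p}{2\re p}D^2-12(\re p)\,tD^2-4tD^3\Big).
\end{equation}
The variables $(\re p)s$, $Z=(\re p)Z_p$ and $(\re p)^3t$ turn this into the case $p=1$. The point $Z_p=0$ moves with velocity $(12|p|^2,12\im p)$, and this velocity determines $p$.

Now let $p_1,\dots,p_k$ be the distinct spectral parameters in (\ref{gram}). Let $V^i$ be the span of the polynomials attached to $p_i$, and put $\nu_i=\dim V^i$.

\begin{proposition}
Uniformly in the plane, $u=u_1+\dots+u_k+O(|t|^{-1})$. Here $u_i$ is the solution with the single parameter $p_i$ and the space
\[
\prod_{j\ne i}\Big(\frac{D+p_i-p_j}{D+p_i+\bar p_j}\Big)^{\nu_j}V^i .
\]
\end{proposition}

\begin{proof}
As in (\ref{orbit}), $u$ is the value at $(g_{p_1}V^1,\dots,g_{p_k}V^k)$ of a smooth function on a product of compact Grassmannians. At $(X^1,\dots,X^k)$ this function is $2\pa_x^2\ln$, taken at $x=0$, of the Gram determinant in $L^2(-\infty,0)$ of the functions $e^{p_js}e^{xD}f$, where $f$ runs over a basis of $X^j$ and $1\le j\le k$.

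For small $c$, the discs of radius $c|t|$ about the points $Z_{p_j}=0$ are disjoint. Outside the $j$th disc, all roots of $g_{p_j}V^j$ have modulus at least $c'|t|$ for large $|t|$, by (\ref{cen}) and Theorem \ref{t1}. By Lemma \ref{decay}, this space is then within $O(|t|^{-1})$ of the space of polynomials of degree less than $\nu_j$. In the same way $u_j=O(t^{-2})$ there. So at each point of the plane we may replace all but one of the spaces, say all but the $i$th, by these root-free spaces, with error $O(|t|^{-1})$. It remains to show that the result is $u_i$.

Let $L_p=(\pa_s-p)(\pa_s+\bar p)^{-1}$ act on sums of polynomials times the $e^{p_js}$. If $\varphi=\chi'+\bar p\chi$, then
\[
|\varphi|^2-|L_p\varphi|^2=2\re p\,(|\chi|^2)',\qquad \chi(0)=\int_{-\infty}^0\varphi\, e^{\bar ps}ds .
\]
Since $\|e^{ps}\|^2=1/(2\re p)$, it follows that $\|L_p\varphi\|$ is the distance from $\varphi$ to the line $\C e^{ps}$. So we may delete $e^{ps}$ from a Gram determinant and apply $L_p$ to the other functions, at the cost of a constant factor.

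The operator $L_{p_j}$ acts on the polynomial coefficient of $e^{p_ls}$ as $(D+p_l-p_j)/(D+p_l+\bar p_j)$. This lowers the degree by one if $l=j$, and preserves it otherwise. Deleting the functions of the root-free spaces one at a time therefore leaves the Gram determinant of $u_i$, up to a constant.
\end{proof}

The operator applied to $V^i$ is invertible and preserves degrees. Hence the classification applies to each $p_i$ separately, and the patterns for different $p_i$ can be prescribed independently.

\section{Concluding Remarks}

The large-time pattern of a Grammian multi-lump has two parts. The outer part depends only on the orders $n_j$. The inner part depends on the coefficients, and Theorems \ref{t2} and \ref{t3} list all the forms it can take. The orders enter this list only through the integer $d$.

For $m=1$, Theorem \ref{t1}(a) gives the line of peaks and the rotation by $\pi/2$ found in \cite{chang}. The description of the outer lumps by the roots of $H_\Lambda$ is due to \cite{yy1,yy2}; see also \cite{cz1,cz2}. The triangles of \cite{yy1} are the case $h=1$, $q_1=1/3$, $\kappa^{(1)}=\mathrm{const}\cdot z^3$ of Theorem \ref{t2}. The concentric polygons of \cite{yy2} are the case
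\[
d_i=d-2i,\qquad b_i=2d_{i-1}-1,\qquad q_i=\frac{b_i-1}{2b_i}.
\]
Those papers also relate the incoming and outgoing patterns in these two cases. Their positive exponents all lie in the generic range $[1/3,1/2]$ of \cite{actv,chang}. The Corollary shows that arbitrarily small positive exponents occur, while numbers inside that range, such as $3/8$, never do.

The roots of Adler--Moser polynomials are equilibria of the Calogero--Moser system \cite{amm,am}, and this system has long been used to model the interaction of distant lumps \cite{gps}. This suggests the stationarity proved in Lemma \ref{scale}. The same polynomials also describe rogue waves of the nonlinear Schr\"odinger equation with several large parameters \cite{yy3}. Here the parameters are fixed, and the time evolution imposes the cyclic symmetry and the odd denominators.

None of our proofs assumes that roots are simple. In particular we do not use the conjecture of \cite{fhv} that the nonzero roots of $H_\Lambda$ are simple. A simple root of $H_\Lambda$ or of $P_q$ corresponds to one fundamental lump. A multiple nonzero root corresponds to a bound state or to a cluster that splits on a smaller scale. Theorem \ref{t1}(b) gives the shape of every such secondary splitting, but we have not determined which of them occur.

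\end{document}
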